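\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\prop}[1]{\par\bigskip\noindent\underline{\large\bf #1 proposition.}\par\nopagebreak\smallskip\noindent}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\par\smallskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\A}{{\cal A}}
\begin{document}
\begin{center}
{\Large\bf On real nonsingular potentials of the derivative Schr\"odinger
equation and regular lumps of the modified KP-I equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which spectral data give real and nonsingular soliton-like
potentials of the time-dependent derivative Schr\"odinger equation, for any
number of poles of any multiplicity. This answers a question of Makhankov.
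The singular real data form an explicit set of measure zero, which can
nevertheless be dense in an open set. Sign conditions on the data exclude
singularities exactly up to a threshold on the sum of the arguments of the
poles. For the modified KP-I equation we obtain a necessary and sufficient
condition for all $M$-lump solutions with given spectral parameters to be
regular.
\end{abstract}

Makhankov [1] described a direct construction of soliton-like potentials
for the equations
\begin{align}
[i\partial_t-\partial_x^2+U(x,t)]\Psi&=0,\label{tlse}\\
L\Psi\equiv[i\partial_t-\partial_x^2+iU(x,t)\partial_x]\Psi&=0.\label{tdse}
\end{align}
Its spectral data (SD) are $N$ poles and an $N\times N$ matrix. For
(\ref{tlse}), the potential is real and nonsingular if a normalized form of
this matrix is Hermitian and two of its blocks have definite signs [1,2].
Necessary and sufficient conditions were given in [3]. Equation (\ref{tdse})
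arises in the Ishimori-II model [4] and is the linear problem of the modified
KP-I (mKP-I) equation [5]. For this equation, [1] settles $N=1$ and leaves the
general conditions of reality and nonsingularity open.

The closest later work known to us is that of Qiu and Wang on rational
solutions. They posed the regularity problem for mKP-I lumps in [6]. In [7]
they proved that the $M$-lump solutions with spectral parameters $z_j$,
$\im z_j>0$, are regular if
\begin{equation}\label{qw}
\text{all }\re z_j\text{ have the same sign and }\quad
\sum_{j=1}^M\arctan\frac{\im z_j}{|\re z_j|}<\frac\pi2 .
\end{equation}
They also found the sharp condition for higher-order lumps with a single
spectral parameter.

As in [1], we work on two levels. On the linear level we solve the problem of
[1]. The second and third propositions give necessary and sufficient conditions
for reality and for nonsingularity. The fourth lists all singular matrices and
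shows that in general no finite system of inequalities describes them. The
fifth decides exactly when sign conditions suffice, and contains (\ref{qw}) as
a special case.

On the nonlinear level we derive the self-consistency relation and a further
regularity condition. We then replace (\ref{qw}) by a necessary and sufficient
condition (seventh proposition) and by an explicit sharp threshold (eighth
proposition). Neither of the two requirements in (\ref{qw}) turns out to be
necessary.

\section{Linear level}

{\bf 1.} Put $\theta=kx+k^2t$, $p=-i\partial_x$ and $L_0=i\partial_t+p^2$, so
that $L=L_0-Up$. We use the Ansatz of [1],
\begin{equation}\label{ansatz}
\Psi=Qe^{i\theta},\qquad Q=a_Nk^N+\dots+a_1k+1,\qquad a\equiv a_N(x,t).
\end{equation}
By SD we mean $N$ independent linear conditions $\ell_i(\Psi)=0$, where each
$\ell_i$ is a finite combination of values and $k$-derivatives at nonzero
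complex points. The data of [1], which we call {\it simple}, are
\begin{equation}\label{simple}
\Psi(\bar\kappa_i)=-\sum_{j=1}^Nb_{ij}\Psi(\kappa_j),
\end{equation}
where the $2N$ points $\kappa_j,\bar\kappa_j$ are distinct.

The functions $f_i=\ell_i(e^{i\theta})$ solve $L_0f_i=0$, and the conditions
read $Wf_i=0$ with $W=a_Np^N+\dots+a_1p+1$. Set
$$\tau_0=\det(p^{j-1}f_i),\qquad \tau_1=\det(p^jf_i),\qquad 1\le i,j\le N.$$
For each $t$, the functions $1,f_1,\dots,f_N$ are independent exponential
polynomials in $x$, so neither determinant vanishes identically in $x$. Where
$\tau_0\tau_1\ne0$, the function $\Psi$ exists and is unique, and Cramer's rule
gives
$$a=(-1)^N\tau_0/\tau_1,\qquad a_{N-1}/a=i\partial_x\ln\tau_0 .$$
The following statement is essentially that of [1].

\prop{First}
{\it Where $\tau_0\tau_1\ne0$, the function $\Psi$ solves (\ref{tdse}) with
$U=-2i\partial_x\ln a$, and
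\begin{equation}\label{miura}
-2\partial_x^2\ln\tau_0=\frac{ia_t-a_{xx}}a+2\Big(\frac{a_x}a\Big)^2 .
\end{equation}}
\pf
We have $L\Psi=\tilde Qe^{i\theta}$ with
$\tilde Q=iQ_t-Q_{xx}+iUQ_x-k(2iQ_x+UQ)$. This polynomial has no constant
term, and by the choice of $U$ its degree is at most $N$. The equations
$\ell_i(L\Psi)=0$ form a homogeneous system for its coefficients with
determinant $\tau_1$. Hence $\tilde Q=0$. The coefficient of $k^N$ gives
(\ref{miura}).\epf

\medskip
{\bf 2.} Let $R$ be a real monic polynomial of degree $2N$ with $R(0)>0$, and
let $\A=\mathbb C[k]/(R)$. An entire function of $k$ defines an element of
$\A$ by its remainder modulo $R$. Write $F^\#(k)=\overline{F(\bar k)}$ and
$$\langle F\rangle=\sum_{R(k)=0}\res\frac FR,\qquad
[F,G]=\Big\langle\frac{FG^\#}k\Big\rangle .$$
The form $[\,,]$ is Hermitian and nondegenerate on $\A$. It is preserved by
multiplication by $e^{i\theta}$, for any real polynomial $\theta(k)$. If $F,G$
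are polynomials of degree at most $N$, with coefficients $F_N,G_N$ at $k^N$,
the residue theorem gives
\begin{equation}\label{key}
[F,G]=F_N\overline{G_N}-\frac{F(0)\overline{G(0)}}{R(0)} .
\end{equation}

A subspace is {\it neutral} if the form vanishes on it. We call the SD neutral
if, for some $R$ as above, the $\ell_i$ vanish on the multiples of $R$ and
their common kernel $\Lambda\subset\A$ is neutral. Since $\dim\Lambda=N$, this
means $\Lambda=\Lambda^\perp$.

\prop{Second}
{\it The potential $U$ is real if and only if the SD are neutral. For simple SD
this means that the matrix
\begin{equation}\label{C}
C_{ij}=\frac{b_{ij}}{i\bar\kappa_iR'(\bar\kappa_i)},\qquad
R(k)=\prod_{j=1}^N(k-\kappa_j)(k-\bar\kappa_j),
\end{equation}
is Hermitian.}
\pf
Sufficiency is a residue argument of the kind used in [2]. Since
$\Psi\in\Lambda$, we have $[Q,Q]=0$. By (\ref{key}),
\begin{equation}\label{mod}
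|a|^2=1/R(0),
\end{equation}
so $U$ is real.

For necessity we build a symmetry operator out of $W$, a device familiar for
(\ref{tlse}) (see [8]). Work in a rectangle where $\tau_0\tau_1\neq0$, and let
$*$ denote the formal adjoint. The first proposition gives $LW=WL_0$. If $U$
is real, then $pL=L^*p$ and $|a|$ does not depend on $x$. Hence
$$P=W^*pW=\sum_{j=0}^{2N+1}c_jp^j$$
commutes with $L_0$. This says that
$2i\partial_xc_{j-1}=(i\partial_t-\partial_x^2)c_j$, with $c_{2N+2}=0$. By
descending induction all $c_j$ are polynomials in $x$.

Fix $t$. Let $\Delta_j$ be the Wronskian of $f_1,\dots,f_j$, with $\Delta_0=1$.
The classical factorization
$$W=a(p-y_N)\cdots(p-y_1),\qquad y_j=-i\partial_x\ln(\Delta_j/\Delta_{j-1}),$$
shows that each $c_j$ is a polynomial in ratios $\partial_x^n\Delta/\Delta$,
where $\Delta$ is one of the exponential polynomials
$\Delta_j,\overline{\Delta_j},\tau_1$. Along all but finitely many rays from
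the origin of the complex $x$-plane, one exponent of each $\Delta$ dominates,
and these ratios are bounded at infinity. So the polynomials $c_j$ are
constant. Since $P1=0$ and $P=P^*$,
$$P=|a|^2pR(p)$$
for a real monic polynomial $R$ of degree $2N$.

There is exactly one sesquilinear differential expression $B$ with
$\bar g\,Pf-f\,\overline{Pg}=pB(f,g)$ (Lagrange's identity). We compute it in
two ways. Integration by parts in $W^*pW$ shows that $B(f,g)$ equals
$Wf\,\overline{Wg}$ plus terms containing derivatives of $Wf$ or
$\overline{Wg}$. Thus $B(1,1)=1$ and $B(f_i,f_j)=0$. The second form of $P$
gives
\begin{equation}\label{bez}
B(e^{i\lambda x},e^{i\bar\mu x})=|a|^2
\Big(R(\mu)+\lambda\frac{R(\lambda)-R(\mu)}{\lambda-\mu}\Big)
e^{i(\lambda-\mu)x}.
\end{equation}
Hence $|a|^2R(0)=1$, and $R(0)>0$.

Next, $Pf_i=0$ and the exponents of $f_i$ are nonzero, so $R(p)f_i=0$.
Therefore $\ell_i$ vanishes on the multiples of $R$, and
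$\ell_i(F)=\langle r_iF\rangle$ with independent $r_i\in\A$. By Hermite's
interpolation formula, the operation $\langle\,\cdot\,\rangle$ in the variable
$\mu$ takes $G(\mu)(R(\lambda)-R(\mu))/(\lambda-\mu)$ to $G(\lambda)$ modulo
$R$. So (\ref{bez}) yields
$$0=B(f_i,f_j)=|a|^2\langle kr_ir_j^\#\rangle .$$
It follows that the elements $kr_j^\#$ form a basis of $\Lambda$ and that
$[kr_j^\#,kr_i^\#]=0$. The SD are neutral.

For simple SD, $R$ must vanish at every $\bar\kappa_i$, so it is the polynomial
in (\ref{C}). Let $F\in\Lambda$ and $u_j=F(\kappa_j)$. Then
\begin{equation}\label{resid}
\res_{k=\bar\kappa_i}\frac{FF^\#}{kR}=-i\,\bar u_i(Cu)_i ,
\end{equation}
and the residue at $\kappa_i$ is the conjugate number. Thus
$[F,F]=2\im u^*Cu$, which vanishes for all $u$ exactly when $C=C^*$.\epf

\medskip
{\bf 3.} From now on the SD are neutral. We call them {\it nonsingular} if
$\tau_0\tau_1$ has no real zeros. Then $U$ and $\Psi$ are real analytic in the
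whole $(x,t)$ plane. The next statement shows in particular that a zero never
cancels in $U$.

\prop{Third}
{\it For a real point $(x_0,t_0)$ the following are equivalent:

1) $\tau_0\tau_1=0$ at this point;

2) $kq(k)e^{ik(x_0+kt_0)}\in\Lambda$ for some polynomial $q\ne0$ of degree at
most $N-2$;

3) $U$ is unbounded near this point.

\noindent In that case $U$ is unbounded both above and below.}
\pf
By a translation we may take the point to be the origin. There $\tau_0=0$ means
that $\Lambda$ contains a polynomial $F\ne0$ of degree at most $N$ with
$F_N=0$. Likewise $\tau_1=0$ means that it contains one with $F(0)=0$. Since
$[F,F]=0$, formula (\ref{key}) makes $F_N=0$ and $F(0)=0$ equivalent. So
$\tau_0$ and $\tau_1$ vanish together, and 1) is equivalent to 2). Clearly 3)
implies 1).

Assume 1). Change the basis $f_i$ so that $f_i(x,0)=x^{n_i}+O(x^{n_i+1})$ with
$n_1<\dots<n_N$. Because $\partial_tf_i=-i\partial_x^2f_i$, the function
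$\varepsilon^{-n_i}f_i(\varepsilon x,\varepsilon^2t)$ tends, as
$\varepsilon\to0$, to a polynomial equal to $x^{n_i}$ at $t=0$. The convergence
is locally uniform with all derivatives. Hence
$$\varepsilon^{-m}\tau_0(\varepsilon x,\varepsilon^2t)\to T_0(x,t),\qquad
m=\sum_i(n_i-i+1),$$
where $T_0$ is a combination of the monomials $x^{m-2j}t^j$. Its coefficient at
$x^m$ is nonzero, because the $x^{n_i}$ have a nonzero Wronskian. Also $m\ge1$,
because $\tau_0(0,0)=0$.

The same argument, applied to the span of the $pf_i$, gives a leading part
$T_1$ of $\tau_1$. By (\ref{mod}) it has the same exponent $m$. Thus
$$a(\varepsilon x,\varepsilon^2t)\to A=(-1)^NT_0/T_1,\qquad
\varepsilon U(\varepsilon x,\varepsilon^2t)\to-2iA_x/A$$
away from the zeros of $T_0T_1$.

Suppose that $A_x\equiv0$. Letting $x\to\infty$ shows that $A$ is constant. The
scaling limit of (\ref{miura}) then gives $\partial_x^2\ln T_0=0$, which is
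false at $t=0$. So the real function $-2iA_x/A$ is not identically zero. It is
odd in $x$, since $A$ is even, and therefore takes both signs. Hence $U$ is
unbounded above and below.\epf

For $N=1$ the matrix (\ref{C}) is Hermitian when $b\kappa$ is real, and no $q$
exists. This recovers the result of [1]. For $N\ge2$, condition 2) can be
solved for $C$. Given real $x,t$ and a polynomial $q\ne0$ of degree at most
$N-2$, define vectors $u,v$ by
\begin{equation}\label{uv}
u_j=\kappa_jq(\kappa_j)e^{i\kappa_j(x+\kappa_jt)},\qquad
v_j=\frac{i\,q(\bar\kappa_j)}{R'(\bar\kappa_j)}\,
e^{i\bar\kappa_j(x+\bar\kappa_jt)} .
\end{equation}

\prop{Fourth}
{\it Fix the poles of simple SD with $N\ge2$.

a) The Hermitian matrices with a singular potential are exactly
\begin{equation}\label{sing}
C=\frac{vu^*+uv^*}{|u|^2}-\frac{(u^*v)\,uu^*}{|u|^4}+H,
\end{equation}
where $u,v$ are given by (\ref{uv}), $H=H^*$ and $Hu=0$. They form a set
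$\Sigma$ of Lebesgue measure zero in the space of Hermitian matrices.

b) Let $N\ge3$ and $\kappa_j=i\beta_j$, with real $\beta_j$ whose squares are
linearly independent over $\mathbb Q$. Then $\Sigma$ is dense in a nonempty
open set. Consequently it cannot be described by finitely many equalities and
inequalities between continuous functions of $C$.}
\pf
a) By (\ref{simple}) and (\ref{C}), the inclusion $kqe^{i\theta}\in\Lambda$
reads $Cu=v$. Here $u\ne0$ because $\deg q<N$, and $2\im u^*v=[kq,kq]=0$. The
general Hermitian solution of $Cu=v$ is (\ref{sing}). It does not change when
$q$ is multiplied by a nonzero constant. So $\Sigma$ is a smooth image of a
manifold of real dimension
$$2+(2N-4)+(N-1)^2=N^2-1,$$
whereas the Hermitian matrices have dimension $N^2$.

b) The neutral $N$-dimensional subspaces form a manifold on which the
isometries of $[\,,]$ act transitively. The matrix $C$ is a coordinate on a
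dense open part of it. Consider the map
$$\Phi(x,t,t_4,q)=kq\,e^{i(kx+k^2t+k^4t_4)}$$
into the real hypersurface ${\cal N}=\{F\ne0:[F,F]=0\}$ of $\A$.

By Kronecker's theorem, for each real $t_4$ there are real $t^{(n)}$ such that
$g_n=e^{i(k^2t^{(n)}-k^4t_4)}\to1$ in $\A$. If $\Lambda$ contains
$\Phi(x,t,t_4,q)$, then the subspaces $g_n\Lambda$ are neutral, are singular,
and tend to $\Lambda$. It therefore suffices to find one neutral $\Lambda_0$
which $\Phi$ meets transversally in ${\cal N}$ at some point, since $\Phi$ then
meets all nearby neutral subspaces.

Let $F=k^{N-1}=\Phi(0,0,0,k^{N-2})$ and
$K=\operatorname{span}(k,\dots,k^{N-1})$. Choose
$$G_0=k^N+\gamma k^{N-3}+(\text{lower terms}),\qquad
\im\gamma\ne0,\quad|G_0(0)|^2=R(0).$$
By (\ref{key}), $\Lambda_1=K+\mathbb CG_0$ is neutral. Take a basis
$e_1=F,e_2=G_0,e_3,\dots,e_N$ of $\Lambda_1$ and the dual basis $e_j'$ of a
neutral complement. Put
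$\Lambda_0=\operatorname{span}(e_1,e_2,e_3',\dots,e_N')$.

Let $G$ be orthogonal, for the real form $\re[\,,]$, to $\Lambda_0$ and to the
image of $d\Phi$. Transversality means that $G$ must be a real multiple of $F$.
The variations of $q$ fill $K$, so $G$ is orthogonal to
$\Lambda_0+\Lambda_1$. Hence $G\in\Lambda_0\cap\Lambda_1$, that is,
$G=\lambda G_0+\mu F$. The variations of $x,t,t_4$ give $\im[k^jF,G]=0$ for
$j=1,2,4$. Now $R=k^{2N}(1+\sigma k^{-2}+O(k^{-4}))$ with $\sigma$ real, and
the residue at infinity gives
$$[kF,G]=\bar\lambda,\qquad[k^2F,G]=\bar\mu,\qquad
[k^4F,G]=\bar\lambda\bar\gamma-\sigma\bar\mu .$$
So $\lambda$ and $\mu$ are real, and then $\lambda=0$, as required.

Finally, a finite Boolean combination of open sets has a nowhere dense
boundary. By what we have just proved and a), the boundary of $\Sigma$ has
interior points.\epf

\medskip
{\bf 4.} We now ask when sign conditions, like those for (\ref{tlse}), exclude
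singularities. Suppose that $R$ has no real zeros. Let $z_1,\dots,z_N$ be its
zeros in the upper half-plane, with multiplicities, and put
$$\Theta=\sum_{j=1}^N\arg z_j\in(0,N\pi),\qquad
J(F)=\im\sum_{\im k>0}\res\frac{FF^\#}{kR}.$$
The Hermitian form $J$ is also preserved by multiplication by $e^{i\theta}$.
For simple SD, split $u$ and $C$ according to the sign of $\im\kappa_j$. Then
(\ref{resid}) gives
$$J|_\Lambda=u_+^*C_{++}u_+-u_-^*C_{--}u_- ,\qquad
\Theta=\sum_j|\arg\kappa_j| .$$
So definiteness of $J$ on $\Lambda$ is the counterpart of the block condition
of [1,2].

\prop{Fifth}
{\it a) Neutral SD are nonsingular in each of the following cases:
$$\begin{array}{ll}
J|_\Lambda>0,\ \ \Theta\le\pi;\qquad\qquad&J|_\Lambda<0,\ \ \Theta\ge(N-1)\pi;\\
J|_\Lambda\ge0,\ \ \Theta<\pi;&J|_\Lambda\le0,\ \ \Theta>(N-1)\pi.
\end{array}$$

b) Conversely, fix $R$ and a nondegenerate signature not covered by the first
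line. Then there are singular neutral SD with this $R$ for which $J|_\Lambda$
has this signature.}
\pf
For $N=1$ there is nothing to prove, so let $N\ge2$. We use the Gauss
quadrature of a Bernstein--Szeg\H o weight [9]. Let $Y=\prod(k-z_j)$, so that
$R=YY^\#$. The real polynomial $S=(Y^\#-Y)/2i$ has degree $N-1$. On the real
line, $\sum_j\arg(z_j-k)$ increases from $0$ to $N\pi$ and equals $\Theta$ at
$k=0$. The zeros $\sigma_1<\dots<\sigma_{N-1}$ of $S$ are the points where this
sum equals $\pi,\dots,(N-1)\pi$. Therefore
\begin{equation}\label{signs}
\operatorname{sgn}\sigma_m=\operatorname{sgn}(m\pi-\Theta).
\end{equation}

For a polynomial $r$ of degree at most $N-2$,
$$\int_{\mathbb R}\frac{rS}R\,dk=\frac1{2i}\int_{\mathbb R}
\Big(\frac rY-\frac r{Y^\#}\Big)dk=0,$$
because each term is $O(k^{-2})$ and has all its poles in one half-plane.
Division by $S$ now gives $\int G/R\,dk=\sum\nu_mG(\sigma_m)$ whenever
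$\deg G\le2N-3$, with constants $\nu_m$. Taking for $G$ the square of a
Lagrange basis polynomial shows that $\nu_m>0$. Hence, for $\deg q\le N-2$,
\begin{equation}\label{gauss}
J(kqe^{i\theta})=-\frac1{2\pi}\int_{\mathbb R}\frac{k|q|^2}R\,dk
=-\frac1{2\pi}\sum_{m=1}^{N-1}\nu_m\sigma_m|q(\sigma_m)|^2 .
\end{equation}
By (\ref{signs}), this is nonpositive if $\Theta\le\pi$, and it is negative for
$q\ne0$ if $\Theta<\pi$. The signs are opposite if $\Theta\ge(N-1)\pi$ or
$\Theta>(N-1)\pi$, respectively. The third proposition gives a).

For b), write $\A=\A_+\oplus\A_-$ according to the zeros of $R$ in the two
half-planes. The sum of residues in the definition of $J$ is a nondegenerate
pairing of these summands. Choose coordinates $u$ in $\A_+$ and $v$ in $\A_-$
in which it equals $iv^*u$. Every Hermitian matrix $X$ then defines a neutral
subspace $v=Xu$, on which $J=u^*Xu$.

Let $u,v$ now be the coordinates of $kq$, where $q\neq0$ and $\deg q\le N-2$.
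Both are nonzero, and $u^*v=J(kq)$. We need $X$ of the given signature with
$Xu=v$. If $u^*v\ne0$, the matrices
$$X=\frac{vv^*}{u^*v}+H,\qquad H=H^*,\quad Hu=0,$$
realize every signature that contains the sign of $u^*v$. By (\ref{gauss}),
$u^*v$ can be made positive if $\Theta>\pi$ and negative if
$\Theta<(N-1)\pi$. This covers all cases except $N=2$, $\Theta=\pi$ with
signature $(1,1)$. There $u^*v=0$, and any Hermitian solution of $Xu=v$ has
that signature.\epf

For example, take data of the bion type of [1]: $N=2$, poles in opposite
half-planes, and $C$ with zero diagonal. Then $J|_\Lambda=0$, so the potential
is nonsingular whenever $|\arg\kappa_1|+|\arg\kappa_2|\ne\pi$.

\section{Nonlinear level}

{\bf 1.} For simple neutral SD put $\Psi_j=\Psi(x,t,\kappa_j)$.

\prop{Sixth}
{\it The potential satisfies the self-consistency relation
\begin{equation}\label{self}
U=\sum_{i,j}\bar\Psi_iE_{ij}\Psi_j,\qquad
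E_{ij}=2iR(0)(\bar\kappa_i-\kappa_j)C_{ij}.
\end{equation}
If the Hermitian matrix $E$ is semidefinite, the SD are nonsingular, whatever
the value of $\Theta$.}
\pf
Both $\Psi$ and $\Psi_x$ lie in $\Lambda$. By (\ref{key}),
$$0=[\Psi_x,\Psi]=a_x\bar a+i\langle\Psi\Psi^\#\rangle .$$
With (\ref{mod}) this gives $U=-2R(0)\langle\Psi\Psi^\#\rangle$, and
(\ref{resid}) turns this into (\ref{self}). If $E$ is semidefinite, $U$ has one
sign, so the third proposition excludes singular points.\epf

Diagonalizing $E$, we obtain solutions of the vector Chen--Lee--Liu system
(see [10])
$$i\psi_{m,t}-\psi_{m,xx}+i\Big(\sum_l\epsilon_l|\psi_l|^2\Big)\psi_{m,x}=0,
\qquad\epsilon_l=\pm1 .$$
If the $\epsilon_l$ are equal, all these solutions are globally smooth. For
mixed signs this fails. Take $\kappa_{1,2}=\pm1+i$ and
$b_{ij}=-\delta_{ij}\bar\kappa_j/\kappa_j$. Then $R=k^4+4$ and
$E=\operatorname{diag}(-1,1)$. Solving (\ref{simple}) gives, up to constant
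phases,
$$\psi_{1,2}=\frac{2\sqrt2\,e^{\pm ix}\sinh(x\mp2t)}D,\qquad
U=\frac{8\sinh2x\,\sinh4t}{|D|^2},$$
where $D=\cosh2x-\cosh4t+i\sinh4t$. This solution is in the Schwartz class for
$t\ne0$ and blows up at the single point $(0,0)$.

\medskip
{\bf 2.} Now let $\theta=kx+k^2t+k^3t_3$. As is well known (see [5,7]), the
potential then solves the mKP-I equation
$$4U_{t_3}+U_{xxx}+\tfrac32U^2U_x+3\varphi_tU_x=3\varphi_{tt},\qquad
U=\varphi_x,\quad\varphi=2\arg a .$$
The new time replaces $\Lambda$ by $e^{-ik^3t_3}\Lambda$. This preserves the
hypotheses of the fifth and sixth propositions, so they give solutions which
are regular in the whole of $\mathbb R^3$.

Let $z_1,\dots,z_M$ be distinct points of the upper half-plane, and put
$$h=\prod_{j=1}^M(k-z_j)(k-\bar z_j),\qquad R=h^2,\qquad N=2M .$$
The $M$-lump solutions correspond to the SD
$$\partial_k\Psi(z_j)=\gamma_j\Psi(z_j),\qquad
\partial_k\Psi(\bar z_j)=\gamma_j'\Psi(\bar z_j).$$
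For any $F$,
\begin{equation}\label{double}
\res_{k=z_j}\frac{FF^\#}{kR}=
\frac{(FF^\#)'-d_jFF^\#}{k\,h'^2}\bigg|_{k=z_j},\qquad
d_j=\frac1{z_j}+\frac{h''(z_j)}{h'(z_j)} .
\end{equation}
So these SD are neutral exactly when $\gamma_j+\overline{\gamma_j'}=d_j$ for
all $j$. This leaves one free complex phase for each lump. These are the
standard lumps of [5,7]; the spectral parameters of [7] are $\lambda_j=2z_j$.

Every residue (\ref{double}) vanishes on $\Lambda$, so $J|_\Lambda=0$, and the
fifth proposition gives the condition (\ref{qw}) of [7]. That argument uses
only the sum of the residues. Using them separately gives the exact answer.

Call $\rho$ a {\it bell function} if
\begin{equation}\label{bell}
\rho=\frac gh\not\equiv0,\qquad\deg g\le2M-2,\qquad
k\rho'(k)\le0\ \text{ for all real }k,
\end{equation}
where $g$ is a real polynomial. The last condition is a system of linear
inequalities for the coefficients of $g$.

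\prop{Seventh}
{\it The $M$-lump solutions with parameters $z_1,\dots,z_M$ are regular for all
phases if and only if there is no bell function.}
\pf
If a solution is singular at some point, then $F=kqe^{i\theta}\in\Lambda$ there,
with $q\neq0$ and $\deg q\le2M-2$. The function $FF^\#/kR=kqq^\#/h^2$ has no
residues and is $O(k^{-3})$. So it equals $-\rho'$ for a real rational function
$\rho=O(k^{-2})$ with at most simple poles at the zeros of $h$. This $\rho$ is a
bell function.

Conversely, let $\rho$ be a bell function. The polynomial $-h^2\rho'$ has degree
at most $4M-3$ and vanishes at $0$, and its quotient by $k$ is nonnegative on
the real line. Hence $-h^2\rho'=kqq^\#$, where $\deg q\le2M-2$ and $q$ has no
zeros in the open lower half-plane. Put
$$F=kq,\qquad\gamma_j'=F'(\bar z_j)/F(\bar z_j),\qquad
\gamma_j=d_j-\overline{\gamma_j'} .$$
The function $FF^\#/kR=-\rho'$ has no residues, and $F^\#(z_j)\ne0$. So
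(\ref{double}) gives $F'(z_j)=\gamma_jF(z_j)$. Thus $F\in\Lambda$, and the
solution with these phases is singular at the origin.\epf

As an example let $M=2$ and $z_2=-\bar z_1$, a case which (\ref{qw}) never
covers. Rescale $k$ so that $|z_1|=1$. Then $h=k^4-2ck^2+1$ with
$c=\cos(2\arg z_1)$. Bell functions are nonnegative, and $\rho(k)+\rho(-k)$ is
a bell function whenever $\rho$ is. So we may take $g=\lambda k^2+\mu$ with
$\lambda,\mu\ge0$. The inequality in (\ref{bell}) becomes
$$\lambda k^4+2\mu k^2-2\mu c-\lambda\ge0\quad\text{for all real }k.$$
It has a nonzero solution $(\lambda,\mu)$ exactly when $c\le0$. Therefore
{\it this pair of lumps is regular for all phases if and only if
$|\re z_1|>\im z_1$}.

\medskip
{\bf 3.} Finally we find the threshold which replaces the inequality in
(\ref{qw}) for arbitrary $M$. Let $s_1<\dots<s_M$ be real numbers with
\begin{equation}\label{stieltjes}
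\sum_{l\ne m}\frac1{s_m-s_l}=\sum_{j=1}^M\re\frac1{s_m-z_j},\qquad
m=1,\dots,M .
\end{equation}
Such numbers exist. Indeed, $\prod_{l<m}(s_l-s_m)^2/\prod_mh(s_m)$ tends to zero
at infinity in $\mathbb R^M$, and (\ref{stieltjes}) holds at its maximum. The
equations say that $h/\prod(k-s_m)^2$ has no residues, that is,
$$\frac{h(k)}{\prod_m(k-s_m)^2}=\chi'(k),\qquad
\chi(k)=k-\sum_{m=1}^M\frac{w_m}{k-s_m},\qquad w_m>0 .$$
Up to a conformal change of variables, $\chi$ is Heins' Blaschke product with
the critical points $z_j$ [11]. Its description by equilibrium equations is
taken from Semmler and Wegert [12].

\prop{Eighth}
{\it If $s_1>0$ or $s_M<0$, all $M$-lump solutions with parameters
$z_1,\dots,z_M$ are regular. If $s_1=0$ or $s_M=0$, at least one of them is
singular.}
\pf
By the reflection $k\to-k$ it suffices to consider $s_1$. For real $c$, the
equation $\chi=c$ has $M+1$ simple real roots, which interlace with the poles:
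$y_0<s_1<y_1<\dots<s_M<y_M$. For every $\rho=g/h$ with $\deg g\le2M-2$,
\begin{equation}\label{trace}
\sum_{m=0}^M\frac{\rho'(y_m)}{\chi'(y_m)}=0 .
\end{equation}
This is the residue theorem for $\rho'/(\chi-c)$. The zeros of $h$ contribute
nothing, because there $\chi'=0$ and $\rho'$ has at most a double pole without
residue.

Let $s_1>0$ and suppose that $\rho$ is a bell function. Take any
$y_0\in(0,s_1)$ and $c=\chi(y_0)$. All terms of (\ref{trace}) are then
nonpositive, so $\rho'(y_0)=0$. Hence $\rho\equiv0$, a contradiction. The
seventh proposition gives regularity.

Let $s_1=0$. Put $\rho_1=1$ and define $\rho_2,\dots,\rho_M$ by
\begin{equation}\label{harm}
\rho_m=\sum_{l\ne m}\frac{w_l(\rho_l-\rho_m)}{(s_m-s_l)^2},\qquad m\ge2 .
\end{equation}
We claim that the $\rho_m$ strictly decrease with $m$, for any finite set of
nodes $0=s_1<s_2<\cdots$ and any weights with $w_1>0$ and $w_m\ge0$.

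The system is strictly diagonally dominant. So its solution is unique and
depends continuously on the weights. The equations for the largest and the
smallest unknown show that $0<\rho_m<1$ for $m\ge2$. Multiply all weights
except $w_1$ by $\varepsilon\in[0,1]$. At $\varepsilon=0$ we have
$\rho_m=w_1/(w_1+s_m^2)$, and the claim holds. If it fails for some
$\varepsilon$, take the least one. There the sequence is nonincreasing, and
$\rho_m=\rho_{m+1}=c$ for some $m\ge2$. By (\ref{harm}), with the current
weights, the function
$$\sum_{l\ne m,m+1}\frac{w_l(\rho_l-c)}{(k-s_l)^2}$$
equals $c$ both at $k=s_m$ and at $k=s_{m+1}$. But between these points every
term is nonincreasing, and the term $l=1$ is strictly decreasing. This
contradiction proves the claim.

Now take the Shepard interpolant [13]
$$\rho(k)=\frac1{\chi'(k)}\sum_{l=1}^M\frac{w_l\rho_l}{(k-s_l)^2}.$$
It has the form $g/h$ with $\deg g\le2M-2$, and $\rho(s_m)=\rho_m$. At any
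other $k>0$, the value $\rho(k)$ satisfies (\ref{harm}) for an additional node
of weight zero placed at $k$. Adding two such nodes and using the claim, we see
that $\rho$ decreases for $k>0$. For $y_0<0$, identity (\ref{trace}) with
$c=\chi(y_0)$ then gives $\rho'(y_0)\ge0$. So $\rho$ is a bell function, and the
seventh proposition gives a singular solution.\epf

A real shift $z_j\to z_j+d$ moves every $s_m$ by $d$. Thus every configuration
has an exact threshold: the shifted lumps are regular for all phases when
$d>-s_1$, and this fails at $d=-s_1$. Condition (\ref{qw}) with $\re z_j>0$
implies regularity and is preserved by shifts to the right, so it forces
$s_1>0$.

For every $M\ge2$ the condition $s_1>0$ is strictly weaker. Let all $z_j$ tend
to one point $z$ of the upper half-plane. The maximizing nodes stay bounded and
separated. Any limit of $\chi$ has degree $M+1$ and only the critical points
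$z,\bar z$. It is therefore a M\"obius function of
$((k-z)/(k-\bar z))^{M+1}$, and its finite poles satisfy
$\arg(z-s_m)=m\pi/(M+1)$. So $M$ lumps with parameters sufficiently close to $z$
are regular for all phases if
$$\arg z<\frac\pi{M+1},$$
whereas (\ref{qw}) reaches only $\pi/(2M)$.

\vspace{1cm}
\noindent{\large\bf References}

\begin{enumerate}
\item V.G. Makhankov. On exact solution for some integrable nonlinear equations
of the Schr\"odinger type. arXiv:solv-int/9305003 (1993).
\item B. Dubrovin, I. Krichever, T. Malanyuk and V. Makhankov. Exact solutions
of the time-dependent Schr\"odinger equation with self-consistent potentials.
{\it Sov. J. Part. Nuclei} {\bf 19} (1988) 252--269.
\item M. Boiti, F. Pempinelli, A. Pogrebkov and B. Prinari. B\"acklund and
Darboux transformations for the nonstationary Schr\"odinger equation.
arXiv:math-ph/9902019 (1999).
\item V. Dubrovsky and B. Konopelchenko. Coherent structures for the Ishimori
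equation, I and II. {\it Physica} {\bf D48} (1991) 367--395; {\bf D55} (1992)
1--13.
\item B. Konopelchenko and V. Dubrovsky. Inverse spectral transform for the
modified Kadomtsev--Petviashvili equation. {\it Stud. Appl. Math.} {\bf 86}
(1992) 219--268.
\item T. Qiu and Z. Wang. Novel lump solutions of the modified
Kadomtsev--Petviashvili-I equation. arXiv:2608.16296 (2026).
\item T. Qiu and Z. Wang. Construction and regularity of lump solutions of the
modified KP-I equation. arXiv:2611.22745 (2026).
\item F. Cannata, M. Ioffe, G. Junker and D. Nishnianidze. Intertwining
relations of non-stationary Schr\"odinger operators. arXiv:quant-ph/9810033
(1998).
\item G. Szeg\H o. {\it Orthogonal Polynomials}, 4th ed. AMS, Providence, 1975.
\item T. Tsuchida and M. Wadati. New integrable systems of derivative nonlinear
Schr\"odinger equations with multiple components. {\it Phys. Lett.} {\bf A257}
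(1999) 53--64.
\item M. Heins. On a class of conformal metrics. {\it Nagoya Math. J.} {\bf 21}
(1962) 1--60.
\item G. Semmler and E. Wegert. Finite Blaschke products with prescribed
critical points, Stieltjes polynomials, and moment problems. {\it Anal. Math.
Phys.} {\bf 9} (2019) 221--249.
\item D. Shepard. A two-dimensional interpolation function for
irregularly-spaced data. {\it Proc. 23rd ACM National Conference} (1968)
517--524.
\end{enumerate}
\end{document}
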